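\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\vep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\un}{\mathbf 1}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Quintic NLS with white noise dispersion]
{A short proof of global well posedness for the 1D quintic Schr\"odinger equation with white noise dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Debussche and Tsutsumi that the quintic Schr\"odinger equation on the line with white noise dispersion is globally well posed in $L^2$ and $H^1$. Every solution is a convex combination of free waves of bounded mass. Jensen's inequality turns this into a linear inequality for the expected $L^4_tL^\infty_x$ integral, which closes on the whole half line at once. Neither Brownian local time nor a fixed point in a Strichartz space is needed. We also recover the convergence of smooth random dispersions to white noise dispersion.
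\end{abstract}

\maketitle

\section{Introduction}

Light pulses in a fiber are modelled by nonlinear Schr\"odinger equations \cite{agrawal}, such as
$$
i\partial_t u+\Delta u+|u|^{2\sigma}u=0,\qquad x\in\R,\ t>0.
$$
When $\sigma<2$, all initial data in $L^2(\R)$ give global solutions \cite{tsutsumi}. The quintic power $\sigma=2$ is critical: the mass no longer controls the time of existence, and some solutions blow up (see \cite{cazenave}).

Random dispersion management leads to a white noise $\dot\beta$ in front of the Laplacian. This model was derived by Marty \cite{marty} for a truncated nonlinearity, and by de Bouard and Debussche \cite{dBD} for subcritical powers. Debussche and Tsutsumi \cite{DT} discovered that the noise suppresses blow-up in the quintic case. They prove a Strichartz estimate by a quadrilinear Fourier computation, solve a truncated equation by contraction, and remove the truncation with a sequence of stopping times and the strong Markov property.

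Later approaches work path by path. Chouk and Gubinelli \cite{CG} extended the estimate of \cite{DT} to sufficiently irregular deterministic modulations. Duboscq and R\'eveillac \cite{DR} obtained Strichartz estimates from a stochastic Hardy--Littlewood--Sobolev inequality. The simplest route known to us is due to Robert \cite[Theorem 1.4]{robert}, who transfers the deterministic Strichartz estimates through the occupation time formula. He works in $U^2$ type spaces, which could be avoided for the present equation. Even so, one needs the Brownian local time of a short interval to be small uniformly in the level, which comes from Trotter's continuity theorem \cite{trotter}. One then performs a contraction in a Strichartz space on short random intervals, iterates it, and propagates the $H^1$ regularity.

In this article, these steps are replaced by one a priori estimate. Let $S(t,s)=e^{i(\beta_t-\beta_s)\Delta}$ and $M\ge\|u_0\|_{L^2}$. Adding and subtracting a damping term in the equation gives
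\begin{equation}\label{average}
u_t=e^{-B_t}S(t,0)u_0+\int_0^t e^{B_s-B_t}\,S(t,s)g_s\,dB_s,
\end{equation}
where $g$ and $B$ are adapted, $\|g_s\|_{L^2}\le 2M$, $B_0=0$ and $0\le dB_s\le\|u_s\|_{L^\infty}^4ds$. The weights in \eqref{average} have total mass one. We may therefore take the fourth power of the $L^\infty$ norm without producing any power of $B$, and we find that
$$
X=\E\int_0^\infty e^{-\lambda t}\|u_t\|_{L^\infty}^4dt
\qquad\text{satisfies}\qquad X\le \tfrac12+\tfrac12X
$$
when $\lambda$ is a large multiple of $M^8$. This uses the classical Strichartz inequality for $e^{ia\Delta}$, the independence of the Brownian increments, and the bound $(2\pi t)^{-1/2}$ on their density. The rest of the proof needs only the Cauchy--Lipschitz theorem and Gronwall's lemma.

Several ingredients are borrowed. Proposition \ref{linear} is the counterpart in expectation of Robert's transfer argument, and conditioning on the past in the Duhamel integral comes from \cite{dBD}, \cite{DT}. Estimating a function by writing it as a superposition of free waves is a standard principle, as is the control of differences and derivatives by the $L^4_tL^\infty_x$ norm (see \cite{tao}). We derive the conservation of mass directly from the integral equation, in the spirit of \cite{ozawa}, and the absorption of $X$ recalls Khasminskii's lemma \cite{khas}. What we have not seen elsewhere is the use of \eqref{average} to make the a priori estimate linear. We prove the results of \cite{DT} in full, but not the more general pathwise results of \cite{CG}, \cite{DR}, \cite{robert}.

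\section{Preliminaries and main results}

Let $(\Omega,\F,\P,(\F_t)_{t\ge0})$ be a stochastic basis satisfying the usual conditions, and let $\beta$ be a standard real $(\F_t)$-Brownian motion. With $F(z)=|z|^4z$, the equation reads
\begin{equation}\label{strat}
i\,du+\Delta u\circ d\beta+F(u)\,dt=0,\quad x\in\R,\ t>0,\qquad u(0)=u_0,
\end{equation}
or, in It\^o form,
\begin{equation}\label{ito}
i\,du+\tfrac i2\Delta^2u\,dt+\Delta u\,d\beta+F(u)\,dt=0,\qquad u(0)=u_0.
\end{equation}

We write $u_t$ for $u(t)$, $\|\cdot\|_p$ for the norm of $L^p=L^p(\R;\mathbb C)$, and $(\cdot,\cdot)$ for the scalar product of $L^2$. As a function from $L^2$ to $[0,\infty]$, each $\|\cdot\|_p$ is a supremum of continuous seminorms. It is thus a Borel function, and it obeys the triangle inequality for $L^2$ valued integrals. We shall use the elementary bounds
\begin{gather}
\|F(u)\|_2=\|u\|_{10}^5\le\|u\|_\infty^4\|u\|_2,\qquad
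\|F(u)\|_{H^1}\le5\|u\|_\infty^4\|u\|_{H^1},\label{F1}\\
\|F(u)-F(\tilde u)\|_2\le5\big(\|u\|_\infty^4+\|\tilde u\|_\infty^4\big)\|u-\tilde u\|_2.\label{F2}
\end{gather}

The operators $U(a)=e^{ia\Delta}$, $a\in\R$, form a strongly continuous unitary group on $L^2$ and on $H^1$. We set $S(t,s)=U(\beta_t-\beta_s)$. As in \cite{DT}, the equation is understood in the mild sense (see also Remark \ref{weak}). Let $u_0\in L^2$ be $\F_0$-measurable and let $\tau\in(0,\infty]$ be a stopping time. A \emph{solution on $[0,\tau)$} is an adapted process $u$ which almost surely belongs to $L^5_{loc}([0,\tau);L^{10})$ and satisfies
\begin{equation}\label{mild}
u_t=S(t,0)u_0+i\int_0^tS(t,s)F(u_s)\,ds,\qquad 0\le t<\tau.
\end{equation}
It is \emph{global} if $\tau=\infty$.

For any solution, $F(u)\in L^1_{loc}([0,\tau);L^2)$. Hence $v_t=S(0,t)u_t$ is locally absolutely continuous in $L^2$, with
\begin{equation}\label{ode}
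v_t'=iS(0,t)F(u_t)\quad\text{for a.e. }t<\tau.
\end{equation}
Since $\frac d{dt}\|v_t\|_2^2=2\operatorname{Re}\,(iF(u_t),u_t)=0$, every solution satisfies, almost surely,
\begin{equation}\label{mass}
u\in C([0,\tau);L^2),\qquad \|u_t\|_2=\|u_0\|_2\quad\text{for all }t<\tau.
\end{equation}

We can now state the main theorem of \cite{DT}. No moment of $u_0$ is assumed.

\begin{Theorem}\label{main}
For every $\F_0$-measurable $u_0$ with values in $L^2$, equation \eqref{ito} has a unique global solution $u$ with paths a.s. in $L^5_{loc}([0,\infty);L^{10})$. Almost surely, $u\in C([0,\infty);L^2)$ and $\|u_t\|_2=\|u_0\|_2$ for all $t\ge0$. When $u_0\in H^1$ a.s., one has $u\in C([0,\infty);H^1)$ a.s.
\end{Theorem}

The second theorem of \cite{DT} follows with little extra work. Let $m$ be a continuous, centered, stationary real process. Assume that, for every $T>0$, the process $w^\vep_t=\vep\int_0^{t/\vep^2}m(s)\,ds$ converges in law in $C([0,T])$ to a standard Brownian motion as $\vep\to0$. Consider
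\begin{equation}\label{smooth}
i\partial_tu+\frac1\vep\, m\Big(\frac t{\vep^2}\Big)\Delta u+F(u)=0,\qquad u(0)=u_0.
\end{equation}

\begin{Theorem}\label{limit}
Fix $u_0\in H^1$. For each $\vep>0$, equation \eqref{smooth} has a unique maximal solution $u^\vep\in C([0,\tau_\vep);H^1)$. For every $T>0$, as $\vep\to0$, we have $\P(\tau_\vep\le T)\to0$, and $u^\vep\un_{\{\tau_\vep>T\}}$ converges in law in $C([0,T];H^1)$ to the solution of \eqref{ito}.
\end{Theorem}

\begin{Remark}\label{weak}
For predictable processes with paths in $L^5_{loc}([0,\infty);L^{10})$, the mild equation is equivalent to \eqref{ito} in the sense of distributions. Let $\vp$ be a Schwartz function, so that $a\mapsto U(a)\vp$ is smooth with values in the Schwartz space. If \eqref{ode} holds, It\^o's product rule for $(u_t,\vp)=(v_t,U(-\beta_t)\vp)$ gives \eqref{ito}. Conversely, \eqref{ito} makes $u$ an It\^o process in the Hilbert space $(1+x^2)^{1/2}H^{-4}$. In the product rule for $(u_t,U(\beta_t)\vp)$, the terms containing $\Delta$ cancel. What remains is $(iF(u_t),U(\beta_t)\vp)\,dt$, which gives \eqref{mild}.
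\end{Remark}

\section{The linear equation and an a priori estimate}

The only dispersive input is the classical Strichartz inequality for the free, deterministic group (see \cite[Theorem 2.3.3]{cazenave}): there is a constant $C_0$ such that
\begin{equation}\label{strichartz}
\int_\R\|U(a)\vp\|_\infty^4\,da\le C_0\|\vp\|_2^4,\qquad\vp\in L^2.
\end{equation}
Let us recall why it holds. The kernel of $U(a)$ has modulus $(4\pi|a|)^{-1/2}$, so the Hardy--Littlewood--Sobolev inequality gives, for $h\in C_0^\infty(\R^2)$,
$$
\Big\|\int_\R U(-a)h_a\,da\Big\|_2^2
\le\iint_{\R^2}\frac{\|h_a\|_1\|h_{a'}\|_1}{(4\pi|a-a'|)^{1/2}}\,da\,da'
\le C\|h\|_{L^{4/3}(\R;L^1)}^2.
$$
This is the dual form of \eqref{strichartz}.

We first average \eqref{strichartz} over a Brownian increment.

\begin{Proposition}\label{linear}
Let $s\ge0$, and let $g\in L^2$ and $\lambda>0$ be $\F_s$-measurable. Then
$$
\E\Big(\int_s^\infty e^{-\lambda(t-s)}\|S(t,s)g\|_\infty^4\,dt\ \Big|\ \F_s\Big)
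\le\frac{C_0}{\sqrt{2\lambda}}\,\|g\|_2^4.
$$
\end{Proposition}

\begin{proof}
For $t>s$, the increment $\beta_t-\beta_s$ is independent of $\F_s$, and its density is at most $(2\pi(t-s))^{-1/2}$. Hence
$$
\E\big(\|S(t,s)g\|_\infty^4\,\big|\,\F_s\big)
\le\frac1{\sqrt{2\pi(t-s)}}\int_\R\|U(a)g\|_\infty^4\,da
\le\frac{C_0\|g\|_2^4}{\sqrt{2\pi(t-s)}}.
$$
We conclude with $\int_0^\infty e^{-\lambda r}(2\pi r)^{-1/2}dr=(2\lambda)^{-1/2}$.
\end{proof}

The next result is the core of the article.

\begin{Proposition}\label{apriori}
Let $u$ be a solution on $[0,\tau)$. Let $M>0$ be an $\F_0$-measurable random variable with $\|u_0\|_2\le M$, and set $\lambda=2^9C_0^2M^8$. Then
$$
\E\int_0^\tau e^{-\lambda t}\|u_t\|_\infty^4\,dt\le1.
$$
\end{Proposition}

\begin{proof}
When $t<\tau$ and $0<\|F(u_t)\|_2<\infty$, put
$$
b_t=\frac{\|F(u_t)\|_2}M,\qquad g_t=u_t+\frac{iF(u_t)}{b_t}.
$$
Otherwise put $b_t=0$ and $g_t=0$. These processes are progressively measurable, and $B_t=\int_0^tb_s\,ds$ is finite for $t<\tau$. By \eqref{mass} and \eqref{F1},
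\begin{equation}\label{gb}
\|g_t\|_2\le2M,\qquad b_t\le\|u_t\|_\infty^4,\qquad t<\tau.
\end{equation}
By \eqref{ode}, we have $(e^{B_t}v_t)'=e^{B_t}b_t\,S(0,t)g_t$ for a.e. $t<\tau$. Integrating and applying $e^{-B_t}S(t,0)$, we obtain the formula announced in \eqref{average}:
$$
u_t=e^{-B_t}S(t,0)u_0+\int_0^te^{B_s-B_t}b_s\,S(t,s)g_s\,ds.
$$
This is a convex combination, because $e^{-B_t}+\int_0^te^{B_s-B_t}b_s\,ds=1$. We apply the triangle inequality and Jensen's inequality, and then bound the exponentials by $1$:
\begin{equation}\label{jensen}
\|u_t\|_\infty^4\le\|S(t,0)u_0\|_\infty^4+\int_0^tb_s\,\|S(t,s)g_s\|_\infty^4\,ds,\qquad t<\tau.
\end{equation}

To work with finite quantities, fix $k\ge1$ and let $\chi_t$ be the indicator of the event $\{t<\tau,\ B_t\le k\}$. This process is adapted and nonincreasing. Set
$$
X=\E\int_0^\infty e^{-\lambda t}\chi_t\|u_t\|_\infty^4\,dt,\qquad
Y=\E\int_0^\infty e^{-\lambda t}\chi_tb_t\,dt.
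$$
Then $Y\le k$, and $Y\le X$ by \eqref{gb}. Multiply \eqref{jensen} by $e^{-\lambda t}\chi_t$ and integrate. Since $\chi_t\le\chi_s$ for $s\le t$, Tonelli's theorem gives
\begin{align*}
X\le{}&\E\int_0^\infty e^{-\lambda t}\|S(t,0)u_0\|_\infty^4\,dt\\
&+\int_0^\infty\E\Big(e^{-\lambda s}\chi_sb_s\int_s^\infty e^{-\lambda(t-s)}\|S(t,s)g_s\|_\infty^4\,dt\Big)ds.
\end{align*}
The factor $e^{-\lambda s}\chi_sb_s$ is $\F_s$-measurable, and $\lambda$ was chosen so that $C_0(2M)^4/\sqrt{2\lambda}=1/2$. Proposition \ref{linear} therefore yields
$$
X\le\tfrac12+\tfrac12Y.
$$
From $Y\le k$ we see that $X$ is finite, and then from $Y\le X$ that $X\le1$. The result follows by monotone convergence as $k\to\infty$.
\end{proof}

\begin{Remark}
A proof through pathwise Strichartz estimates has to establish or to quote the boundedness of the local time. Indeed, suppose that a path $w$ satisfies $\int_0^T\|U(w_t)\vp\|_p^r\,dt\le C\|\vp\|_2^r$ for all $\vp$, where $\frac2r=\frac12-\frac1p>0$. Taking $\vp=U(-a)(\delta^{-1/4}e^{-x^2/\delta})$ gives $|\{t\le T:|w_t-a|\le\delta\}|\le C'\delta$ for all $a\in\R$ and $\delta>0$. The argument above needs less because $g_s$ is determined before the increments of $\beta$ that act on it.
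\end{Remark}

\section{Proof of Theorem \ref{main}}

Continuity in $L^2$ and conservation of mass were obtained in \eqref{mass}. We prove uniqueness, then existence in $H^1$, and finally existence in $L^2$. Throughout, we take $M=1+\|u_0\|_2$ and $\lambda=2^9C_0^2M^8$, and we write
$$
A_T(u)=\int_0^T\|u_t\|_\infty^4\,dt.
$$

\medskip
\noindent{\bf Uniqueness.}
Let $u$ and $\tilde u$ be global solutions with data $u_0$ and $\tilde u_0$. By Proposition \ref{apriori}, $A_T(u)$ and $A_T(\tilde u)$ are a.s. finite for all $T$. Set
$$
D_t=\|u_0-\tilde u_0\|_2+\int_0^t\|F(u_s)-F(\tilde u_s)\|_2\,ds.
$$
We have $\|u_t-\tilde u_t\|_2\le D_t$ by \eqref{mild}, so that $D_t'\le5(\|u_t\|_\infty^4+\|\tilde u_t\|_\infty^4)D_t$ by \eqref{F2}. Gronwall's lemma gives
\begin{equation}\label{stability}
\sup_{t\le T}\|u_t-\tilde u_t\|_2\le D_T\le\|u_0-\tilde u_0\|_2\,e^{5A_T(u)+5A_T(\tilde u)}.
\end{equation}
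In particular, $u=\tilde u$ a.s. if $u_0=\tilde u_0$.

\medskip
\noindent{\bf Data in $H^1$.}
In $H^1$ the local theory is that of an ordinary differential equation. We record it in a deterministic lemma, proved at the end of the section. Let $W_T=\{w\in C([0,T];\R):w_0=0\}$.

\begin{Lemma}\label{local}
For $\vp\in H^1$ and a continuous real function $w$ with $w_0=0$, the equation
\begin{equation}\label{mildw}
u_t=U(w_t)\vp+i\int_0^tU(w_t-w_s)F(u_s)\,ds
\end{equation}
has a unique maximal solution $u\in C([0,\tau);H^1)$, which is unbounded in $H^1$ if $\tau<\infty$. The set $\OO_T$ of pairs $(\vp,w)\in H^1\times W_T$ for which the solution exists on $[0,T]$ is open, and $(\vp,w)\mapsto u$ is continuous from $\OO_T$ to $C([0,T];H^1)$.
\end{Lemma}

Suppose that $u_0\in H^1$ a.s., and apply the lemma with $(\vp,w)=(u_0,\beta)$. The event $\{\tau>t\}=\{(u_0,\beta|_{[0,t]})\in\OO_t\}$ belongs to $\F_t$, and on this event $u_t$ is a continuous function of $(u_0,\beta|_{[0,t]})$. Thus $\tau$ is a stopping time and $u$ is adapted. Since $H^1\subset L^{10}$, $u$ is a solution on $[0,\tau)$. By \eqref{mild}, \eqref{F1} and Gronwall's lemma,
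$$
\|u_t\|_{H^1}\le\|u_0\|_{H^1}\,e^{5A_t(u)},\qquad t<\tau.
$$
On $\{\tau<\infty\}$, Proposition \ref{apriori} shows that $A_\tau(u)<\infty$ a.s., so that $u$ stays bounded in $H^1$. Hence $\tau=\infty$ a.s., and $u$ is a global solution with paths in $C([0,\infty);H^1)$.

\medskip
\noindent{\bf Data in $L^2$.}
Fix a sequence in $H^1$ which is dense in $L^2$. For $n\ge1$, let $u_0^n$ be its first term such that $\|u_0^n-u_0\|_2\le e^{-n^3}$. Then $u_0^n$ is $\F_0$-measurable and $\|u_0^n\|_2\le M$. Let $u^n$ be the global solution with data $u_0^n$. By Proposition \ref{apriori}, the random variable
$$
Z=\sum_{n\ge1}\frac1{n^2}\int_0^\infty e^{-\lambda t}\|u^n_t\|_\infty^4\,dt
$$
is integrable, hence a.s. finite. For all $n$ and $T$ we have $A_T(u^n)\le e^{\lambda T}Zn^2$. By \eqref{stability}, both $\|u^{n+1}-u^n\|_{C([0,T];L^2)}$ and $\|F(u^{n+1})-F(u^n)\|_{L^1(0,T;L^2)}$ are at most
$$
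2\exp\big(-n^3+10\,e^{\lambda T}Z\,(n+1)^2\big),
$$
which is summable in $n$. Thus, almost surely and for every $T$, $u^n$ converges in $C([0,T];L^2)$ to an adapted process $u$, and $F(u^n)$ converges to some $f$ in $L^1(0,T;L^2)$. By summability, $F(u^n_t)\to f_t$ in $L^2$ for a.e. $t$. For such $t$, a subsequence of $u^n_t$ converges to $u_t$ a.e. in $x$, so that $f_t=F(u_t)$. It follows that
$$
\int_0^T\|u_t\|_{10}^5\,dt=\int_0^T\|f_t\|_2\,dt<\infty,
$$
and we may pass to the limit in \eqref{mild}. So $u$ is a global solution, and Theorem \ref{main} is proved. \qed

\begin{proof}[Proof of Lemma \ref{local}]
In terms of $v_t=U(-w_t)u_t$, equation \eqref{mildw} reads
$$
v_t'=G(w_t,v_t),\quad v_0=\vp,\qquad\text{where }G(a,v)=iU(-a)F(U(a)v).
$$
Since $H^1$ is an algebra, $G:\R\times H^1\to H^1$ is continuous, and it is bounded and Lipschitz in $v$ on bounded sets, uniformly in $a$. The first assertion is then the Cauchy--Lipschitz theorem.

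Let $v$ be the solution for $(\vp,w)\in\OO_T$, and let $L$ be the Lipschitz constant of $G$ on the ball of radius $1+\sup_{t\le T}\|v_t\|_{H^1}$. Let $\tilde v$ be the solution for another pair $(\tilde\vp,\tilde w)$. As long as $t\le T$ and $\|\tilde v-v\|_{H^1}\le1$ on $[0,t]$, Gronwall's lemma gives
$$
\|\tilde v_t-v_t\|_{H^1}\le e^{LT}\Big(\|\tilde\vp-\vp\|_{H^1}+\int_0^T\|G(\tilde w_s,v_s)-G(w_s,v_s)\|_{H^1}\,ds\Big).
$$
By dominated convergence, the right hand side tends to $0$ as $(\tilde\vp,\tilde w)\to(\vp,w)$. Once it is less than $1$, the solution $\tilde v$ exists and obeys this bound on all of $[0,T]$. So $\OO_T$ is open and $\tilde v\to v$ uniformly. Finally, $U(\tilde w_t)\tilde v_t\to U(w_t)v_t$ uniformly, because $(a,v)\mapsto U(a)v$ is continuous and $\{(w_t,v_t):t\le T\}$ is compact.
\end{proof}

\section{Equation \eqref{strat} as a diffusion limit}

As in \cite{marty}, \cite{dBD}, \cite{DT}, we deduce Theorem \ref{limit} from the continuity of the solution with respect to the driving path. Lemma \ref{local} provides this continuity without truncating the nonlinearity.

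The path $w^\vep$ is of class $C^1$, with derivative $\vep^{-1}m(t/\vep^2)$. For continuous $H^1$ valued functions, \eqref{smooth} is therefore equivalent to \eqref{mildw} with $(\vp,w)=(u_0,w^\vep)$. Lemma \ref{local} gives the unique maximal solution $u^\vep$ and its lifetime $\tau_\vep$.

Fix $T>0$ and let $\OO=\{w\in W_T:(u_0,w)\in\OO_T\}$. This set is open, and $\P(\beta\in\OO)=1$ by Theorem \ref{main}. By the portmanteau theorem \cite[Theorem 2.1]{billingsley},
$$
\liminf_{\vep\to0}\P(\tau_\vep>T)=\liminf_{\vep\to0}\P(w^\vep\in\OO)\ge\P(\beta\in\OO)=1.
$$
Let $\Phi(w)$ be the solution of \eqref{mildw} with data $u_0$ if $w\in\OO$, and let $\Phi(w)=0$ otherwise. The map $\Phi:W_T\to C([0,T];H^1)$ is Borel and is continuous at every point of $\OO$, hence at almost every Brownian path. By the mapping theorem \cite[Theorem 2.7]{billingsley}, $u^\vep\un_{\{\tau_\vep>T\}}=\Phi(w^\vep)$ converges in law to $\Phi(\beta)=u$. \qed

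\end{document}
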